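# The sharp weighted bound for Rubio de Francia's square function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Rubio de Francia's square function has norm at most $C_p[w]_{A_{p/2}}$ on $L^p(w)$ for every $p>2$. The linear dependence is optimal. For $2<p<3$ the best previous bound was $[w]_{A_{p/2}}^{1/(p-2)}$, and Garg, Roncal and Shrivastava asked whether it was sharp. The proof rests on a stronger form of sparse domination, in which the intervals share the mass of $|f|^2$ without using any of it twice. We also determine the order of blow-up as $p\to2$, and prove an endpoint inequality for $A_1$ weights with an optimal power of $\log\log$.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\xi)\,dx$. Let $\Omega$ be a countable family of bounded intervals with $\sum_{\omega\in\Omega}1_\omega\le B$ a.e. For $f\in L^2(\mathbb R)$ put
$$P_\omega f=(1_\omega\hat f)^\vee,\qquad Tf=T_\Omega f=\Big(\sum_{\omega\in\Omega}|P_\omega f|^2\Big)^{1/2}.$$

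We write $\langle h\rangle_I$ for the mean of $h$ on an interval $I$, and $\langle f\rangle_{2,I}=\langle|f|^2\rangle_I^{1/2}$. The uncentred maximal operator is $M$. Weights are locally integrable and positive a.e. For $1<q<\infty$,
$$[u,v]_{A_q}=\sup_I\langle u\rangle_I\langle v^{1-q'}\rangle_I^{q-1},\quad [u,v]_{A_1}=\Big\|\frac{Mu}{v}\Big\|_\infty,\quad [u]_{A_\infty}=\sup_I\frac{\int_IM(u1_I)}{u(I)},$$
and $[w]_{A_q}=[w,w]_{A_q}$ for $1\le q<\infty$. A family of intervals is *$\eta$-sparse* if its members $Q$ have pairwise disjoint subsets $G_Q$ with $|G_Q|\ge\eta|Q|$. A *dyadic lattice* is a union of partitions $\mathcal D_k$, $k\in\mathbb Z$, of $\mathbb R$ into half-open intervals of length $\ell2^{-k}$, each partition refining the preceding one. Constants $C,c>0$ are absolute unless stated otherwise.

### Previous results

Rubio de Francia [14] proved that $T$ is bounded on $L^p(w)$ for $p>2$ and $w\in A_{p/2}$. Garg, Roncal and Shrivastava [7] dominated $T$ by the sparse forms $\sum_Q|Q|\langle f\rangle_{2,Q}\langle|g|\rangle_Q$. Di Plinio, Flórez-Amatriain, Parissis and Roncal [5] strengthened this to the pointwise bound
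$$Tf\lesssim\sum_{Q\in\mathcal S}\langle f\rangle_{2,Q}1_Q,\qquad \mathcal S\text{ sparse}.\tag{1.1}$$
Both results give
$$\|T\|_{L^p(w)\to L^p(w)}\lesssim_p[w]_{A_{p/2}}^{\max\{1,\,1/(p-2)\}}.\tag{1.2}$$
This is sharp for $p\ge3$. Its sharpness for $2<p<3$ is open problem (3) of [7]. To my knowledge, (1.2) has remained the best bound in that range. Its exponent is optimal for the sparse operators themselves [1], so (1.1) alone cannot give more.

The paper [5] also proves the *weak-type* bound $[w]_{A_{p/2}}^{1/p}[w]_{A_\infty}^{1/p'}$ for $p>2$. It obtains linear strong-type bounds for the smaller classes $A_r$, $r<p/2$, and for the Walsh model. Gonçalves and Lorist [8] proved the weak $(2,2)$ bound $[w]_{A_1}^{1/2}[w]_{A_\infty}^{1/2}$. Flórez-Amatriain [6] derived Fefferman–Stein inequalities from (1.1).

Rubio de Francia conjectured that $T$ is bounded on $L^2(w)$ for every $w\in A_1$. This was recently disproved by Shakhmurov and Shahmurov [15] and by Król [12].

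### New results

**Theorem A.** *There are absolute constants $C,\kappa\ge1$ with the following property. Let $n\ge1$ be an integer. For an interval $Q$ with centre $x_Q$ put*
$$\psi_Q(y)=\min\Big\{1,\Big(\frac{\kappa n|Q|}{|y-x_Q|}\Big)^{2n}\Big\}.$$
*For every $f\in L^2(\mathbb R)$ there are a family $\mathcal S$ of intervals and measurable functions $\theta_Q$, $Q\in\mathcal S$, such that*
$$0\le\theta_Q\le\psi_Q,\qquad\sum_{Q\in\mathcal S}\theta_Q\le1,\tag{1.3}$$
$$Tf\le C\sqrt B\sum_{Q\in\mathcal S}\Big(\frac1{|Q|}\int_{\mathbb R}|f|^2\theta_Q\Big)^{1/2}1_Q\quad\text{a.e.}\tag{1.4}$$
*The family $\mathcal S$ is a union of three $\frac16$-sparse families, each contained in a dyadic lattice.*

The new information is the condition $\sum\theta_Q\le1$. Without it one recovers (1.1), and hence the sparse form bound of [7]; see Remark 4.2. With it we can pass beyond (1.2).

**Theorem B.** *Let $2<p<\infty$, let $u,v$ be weights, and let $f\in L^2(\mathbb R)$. Then*
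$$\|Tf\|_{L^p(u)}\le C\sqrt B\,p\Big(\frac p{p-2}\Big)^{1/2}[u,v]_{A_{p/2}}^{1/p}[u]_{A_\infty}^{1/p'}\|f\|_{L^p(v)},\tag{1.5}$$
$$\|Tf\|_{L^p(u)}\le C\sqrt B\,p\Big(\log\frac{2p}{p-2}\Big)^{1/2}[u,v]_{A_1}^{1/p}[u]_{A_\infty}^{1/p'}\|f\|_{L^p(v)}.\tag{1.6}$$
*In particular, for every $p>2$,*
$$\boxed{\ \|T\|_{L^p(w)\to L^p(w)}\le C\sqrt B\,\frac{p^{3/2}}{\sqrt{p-2}}\,[w]_{A_{p/2}}.\ }\tag{1.7}$$

Thus (1.2) is not sharp for any $p\in(2,3)$, and the weak-type bound of [5] holds in strong form. The next theorem is a substitute for the false $A_1$ conjecture.

**Theorem C.** *Let $s\ge1$ and $[w^s]_{A_1}\le A$. For $f\in L^2(\mathbb R)$,*
$$\int_{\{Tf>1\}}(Tf)^2w\le C_{s,A,B}\int|f|^2\big(\log\log(e^e+|f|)\big)^{1/s}w.\tag{1.8}$$

Let $\mathcal N_p(w)$ be the supremum of $\|T_\Omega\|_{L^p(w)\to L^p(w)}$ over pairwise disjoint families $\Omega$.

**Theorem D.**

1. *For $p>2$ and $0<\varepsilon<1$ there is a weight with $[w]_{A_1}\le C/\varepsilon$ and $\mathcal N_p(w)\ge cp/\varepsilon$.*
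2. *For $2<p\le3$ and $0<t<1$ there is a weight with $[w]_{A_{p/2}}\le C/(1-t)$ and $\mathcal N_p(w)\ge c(p-2)^{-t/2}$.*
3. *For $2<p\le3$ and $0<t<1$ there is a weight with $[w]_{A_1}\le C/(1-t)$ and $\mathcal N_p(w)\ge c\big(\log\frac{2p}{p-2}\big)^{t/2}$.*
4. *For each $s\ge1$, Theorem C becomes false if $1/s$ is replaced by a smaller exponent.*

Part 1 is the classical power-weight example, and shows that the linear dependence in (1.7) is optimal. By parts 2 and 3, the exponents $1/2$ in (1.5) and (1.6) cannot be lowered, whatever dependence on the characteristic is allowed.

### Standard facts

We use Riesz–Thorin and Stein–Weiss interpolation, together with the following facts.

* **(F1)** $[w]_{A_\infty}\le C[w]_{A_q}\le C[w]_{A_1}$ for $1\le q<\infty$ (see [11]).
* **(F2)** $\|M\|_{L^q\to L^q}\le Cq'$. The dyadic maximal operator $M_u^{\mathcal D}$ of the measure $u\,dx$ has norm at most $q'$ on $L^q(u)$.
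* **(F3)** If $[w]_{A_1}\le A$, there is $r=r(A)>1$ with $[w^r]_{A_1}\le C_A$. This follows from the reverse Hölder inequality.
* **(F4)** If $0\ne h\in L^1$ and $0<t<1$, then $[(Mh)^t]_{A_1}\le C/(1-t)$ (Coifman–Rochberg [3]).

## 2. Sparse domination by almost disjoint energies

Let $\mathcal D$ be a dyadic lattice, let $\mathcal D(Q)=\{I\in\mathcal D:I\subseteq Q\}$, and let $H$ be a Hilbert space with norm $|\cdot|$. The next lemma stops at a median, in the spirit of Lerner [13]. We keep track of the coefficients needed to bound each median.

**Lemma 2.1.** *For $I\in\mathcal D$ let $\phi_I\in C^1(\mathbb R;H)$ vanish outside $I$ and satisfy*
$$\int\phi_I=0,\qquad\|\phi_I\|_\infty+|I|\,\|\phi_I'\|_\infty\le c_I|I|^{-1/2},\tag{2.1}$$
*where $\sum c_I^2<\infty$. Then $\sum\phi_I$ converges unconditionally in $L^2(\mathbb R;H)$. Moreover, there are a $\frac16$-sparse family $\mathcal S\subset\mathcal D$ and collections $\mathcal C_Q\subset\mathcal D(Q)$, $Q\in\mathcal S$, such that each $I$ lies in at most two of the $\mathcal C_Q$ and*
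$$\Big|\sum_{I\in\mathcal D}\phi_I\Big|\le\sum_{Q\in\mathcal S}\Big(\frac{20}{|Q|}\sum_{I\in\mathcal C_Q}c_I^2\Big)^{1/2}1_Q\quad\text{a.e.}\tag{2.2}$$

*Proof.* **Orthogonality.** If $J\subseteq I$ and $|J|=2^{-m}|I|$, then (2.1) gives $|\langle\phi_I,\phi_J\rangle_{L^2}|\le2^{-3m/2}c_Ic_J$. Each $I$ contains $2^m$ such $J$. By Cauchy–Schwarz, every finite $\mathcal C\subset\mathcal D$ therefore satisfies
$$\Big\|\sum_{I\in\mathcal C}\phi_I\Big\|_2^2\le\Big(1+2\sum_{m\ge1}2^{-m}\Big)\sum_{I\in\mathcal C}c_I^2=3\sum_{I\in\mathcal C}c_I^2.\tag{2.3}$$
This gives unconditional convergence, and (2.3) extends to infinite $\mathcal C$.

**One stopping step.** Fix $Q\in\mathcal D$. For $J\in\mathcal D(Q)$ put $V_J=\sum_{J\subseteq I\subseteq Q}\phi_I$. For $t\ge0$ define:

* $\mathcal J(t)$, the maximal $J\in\mathcal D(Q)$ with $\sup_J|V_J|>t$;
* $O(t)$, the union of the members of $\mathcal J(t)$;
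* $\mathcal C(t)$, the $I\in\mathcal D(Q)$ not strictly contained in a member of $\mathcal J(t)$.

The collections $\mathcal C(t)$ increase with $t$. We claim that
$$t^2|O(t)|\le10\sum_{I\in\mathcal C(t)}c_I^2.\tag{2.4}$$
Let $V=\sum_{I\in\mathcal C(t)}\phi_I$. On $J\in\mathcal J(t)$ we have $V=V_J$ a.e. The oscillation of $V_J$ on $J$ is at most
$$o_J=\sum_{J\subseteq I\subseteq Q}\frac{c_I}{|I|^{1/2}}\frac{|J|}{|I|},\qquad\text{and}\qquad o_J^2\le2\sum_{J\subseteq I\subseteq Q}\frac{c_I^2}{|I|}.$$
All these $I$ belong to $\mathcal C(t)$, and the $J$ are disjoint. Hence $\sum_J|J|o_J^2\le2\sum_{I\in\mathcal C(t)}c_I^2$. Integrate $t^2\le2|V|^2+2o_J^2$ over $J$, sum in $J$, and use (2.3). This proves (2.4).

Let $\lambda_Q=\inf\{t\ge0:|O(t)|\le|Q|/2\}$, which is finite by (2.4). Since $O(\lambda_Q)=\bigcup_{t>\lambda_Q}O(t)$, we have $|O(\lambda_Q)|\le|Q|/2$. Set
$$\operatorname{ch}(Q)=\mathcal J(\lambda_Q),\qquad\mathcal C_Q=\mathcal C(\lambda_Q),\qquad\mathcal C_Q^\circ=\mathcal C_Q\setminus\operatorname{ch}(Q).$$
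For $0\le t<\lambda_Q$ we have $|O(t)|>|Q|/2$ and $\mathcal C(t)\subset\mathcal C_Q$. So (2.4) gives
$$\lambda_Q^2|Q|\le20\sum_{I\in\mathcal C_Q}c_I^2.\tag{2.5}$$
Also, for every $\varepsilon>0$,
$$\Big|\sum_{I\in\mathcal C_Q^\circ,\ |I|\ge\varepsilon}\phi_I(x)\Big|\le\lambda_Q1_Q(x).\tag{2.6}$$
Indeed, if the sum is nonzero, it equals $V_J(x)$ for the smallest $J\ni x$ occurring in it, and this $J$ lies in no member of $\operatorname{ch}(Q)$.

**Iteration.** Starting from $P\in\mathcal D$ and repeatedly taking children, we obtain a $\frac12$-sparse family $\mathcal S(P)$. The collections $\mathcal C_Q^\circ$, $Q\in\mathcal S(P)$, partition $\mathcal D(P)$. An interval is a child of at most one $Q\in\mathcal S(P)$, so it lies in at most two of the $\mathcal C_Q$.

Take a chain $P_0\subset P_1\subset\cdots$ of successive dyadic parents. Its union is $\mathbb R$ or a half-line. In the second case the complement is the union of another such chain, which we treat separately in the same way. Put $P_k'=P_{k+1}\setminus P_k$ and
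$$\mathcal S=\mathcal S(P_0)\cup\bigcup_{k\ge0}\mathcal S(P_k')\cup\{P_k:k\ge1\},\qquad\mathcal C_{P_k}=\{P_k\}\quad(k\ge1).$$
This family is $\frac16$-sparse: give two thirds of $G_{P_k'}$ to $P_{k+1}$. By (2.1), (2.5) and (2.6), the finite sums of $\phi_I$ over $I\subseteq P_m$, $|I|\ge2^{-m}$, are bounded by the right side of (2.2). Let $m\to\infty$ along a subsequence for which they converge a.e. ∎

## 3. Decomposition of the square function

Let $\mathcal T$ consist of the concentric triples of the standard dyadic intervals. These are the intervals $2^{-k}[m,m+3)$ with $k,m\in\mathbb Z$. Sorting them by the residue of $(-1)^km$ modulo $3$ splits $\mathcal T$ into three dyadic lattices.

The next lemma combines three classical devices: the Whitney decomposition of the frequency intervals [14], a reproducing formula with compactly supported pieces [2, 16], and Ehrenpreis cutoffs [10, §§1.3–1.4].

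**Lemma 3.1.** *There is an absolute $\kappa\ge1$ such that, for every $n\ge1$, there are seminorms $c_I(\cdot)$ on $L^2(\mathbb R)$, $I\in\mathcal T$, with the following properties.*

* **(a)** $\sum_{I\in\mathcal T}c_I(f)^2\le CB\|f\|_2^2$.
* **(b)** *If $Q$ is an interval and $f=0$ on $\{\psi_Q=1\}$, then $\sum_{I\subseteq Q}c_I(f)^2\le CB\int|f|^2\psi_Q$.*
* **(c)** *For every $f$ there are Hilbert-valued $C^1$ functions $\phi_I$, vanishing outside $I$ and satisfying (2.1) with $c_I=c_I(f)$, such that $Tf\le\sqrt2\,|\sum_{I\in\mathcal T}\phi_I|$ a.e.*

*The constant $C$ is independent of $n$.*

*Proof.* Let $\rho$ be the convolution of $1_{[1,\infty)}$ with $n+1$ copies of $(n+1)1_{[0,1/(n+1)]}$. Then $\rho\in C^n$ is nondecreasing, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Putting derivatives on different factors gives $\|\rho^{(j)}\|_\infty\le(4n)^j$ for $0\le j\le n$. The function $\beta(\xi)=\rho(\xi)-\rho(\xi/2)$ is nonnegative and supported in $[1,4]$, and $\sum_k\beta(2^{-k}\xi)=1_{\{\xi>0\}}$.

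We use indices $\alpha\in\Omega\times\{-,+\}$, and $H$ is $\ell^2$ over this index set. If $\omega$ has endpoints $a<b$, put $\xi_{(\omega,-)}=a$, $\xi_{(\omega,+)}=b$, $\tau_\omega(\xi)=\rho(3(\xi-a)/|\omega|)$, and
$$m_{(\omega,-),k}(\xi)=(1-\tau_\omega(\xi))\,\beta(2^{-k}(\xi-a)),\qquad m_{(\omega,+),k}(\xi)=\tau_\omega(\xi)\,\beta(2^{-k}(b-\xi)).$$
These functions are nonnegative and sum to $1_{(a,b)}$. They vanish identically unless $2^k<|\omega|$. Each $m_{\alpha,k}$ is supported in an interval of length $3\cdot2^k$ on which $1\le2^{-k}|\xi-\xi_\alpha|\le4$.

Fix an even, nonnegative, nonzero $\zeta\in C_c^\infty(-\frac1{32},\frac1{32})$, and let $\eta=\zeta'$. Then $\hat\eta$ is entire and has no real zeros with $1\le|\xi|\le4$. By Cauchy's estimates, $|(1/\hat\eta)^{(j)}|\le C^{j+1}j!\le C(Cn)^j$ on that set, for $j\le n$. Define
$$\tilde m_{\alpha,k}(\xi)=m_{\alpha,k}(\xi)\big/\hat\eta(2^{-k}(\xi-\xi_\alpha))$$
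on the support of $m_{\alpha,k}$, and zero elsewhere. Using Leibniz's rule and $2^k<|\omega|$, we get
$$|\tilde m_{\alpha,k}|\le Cm_{\alpha,k},\qquad\|\tilde m_{\alpha,k}^{(n)}\|_\infty\le C(Cn2^{-k})^n.\tag{3.1}$$

Define the $H$-valued function $A_kf$ by
$$(A_kf)_\alpha(x)=e(-\xi_\alpha x)\,(\tilde m_{\alpha,k}\hat f)^\vee(x),$$
and let $\eta_k=2^k\eta(2^k\cdot)$. If $I=3I_0$, with $I_0$ standard dyadic of length $2^{-k}$, set
$$\phi_I=\eta_k*(1_{I_0}A_kf),\qquad c_I(f)=C_\eta\|1_{I_0}A_kf\|_2.$$
Then $\phi_I$ is supported in $I$ and has mean zero. By Cauchy–Schwarz, (2.1) holds for a suitable absolute $C_\eta$.

Part (a) follows from Plancherel's theorem, (3.1), and $\sum_{\alpha,k}m_{\alpha,k}^2\le B$.

For (c), the series $U=\sum_I\phi_I$ converges unconditionally by Lemma 2.1. Grouping by scale gives $U=\sum_k\eta_k*A_kf$, so
$$U_\alpha(x)=e(-\xi_\alpha x)\sum_k(m_{\alpha,k}\hat f)^\vee(x).$$
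Hence $|P_\omega f|\le|U_{(\omega,-)}|+|U_{(\omega,+)}|$, which gives (c).

For (b), fix $x$, $k$ and a finitely supported unit vector $z\in H$. Let $m=\sum_\alpha z_\alpha e(-\xi_\alpha x)\tilde m_{\alpha,k}$. The supports of the summands overlap at most $2B$ times. By Plancherel and (3.1), for an absolute $C_0\ge1$,
$$\int|\check m(y)|^2|y|^{2n}\,dy\le\|m^{(n)}\|_2^2\le CB\,2^k(C_0n2^{-k})^{2n}.$$
Now $\sum_\alpha z_\alpha(A_kf)_\alpha(x)=\check m*f(x)$. Applying Cauchy–Schwarz and taking the supremum over $z$ gives
$$|A_kf(x)|^2\le CB\,2^k\int|f(y)|^2\Big(\frac{C_0n2^{-k}}{|x-y|}\Big)^{2n}dy.$$
Take $\kappa=2C_0$. If $x\in Q$ and $\psi_Q(y)<1$, then $|x-y|\ge|y-x_Q|/2$. Thus, for $f$ as in (b),
$$\sum_{I\subseteq Q}c_I(f)^2\le C\sum_{2^{-k}\le|Q|}\int_Q|A_kf|^2\le CB\sum_{2^{-k}\le|Q|}(2^k|Q|)^{1-2n}\int|f|^2\psi_Q.$$
The last sum over $k$ is at most $2$. ∎

## 4. Proof of Theorem A

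The following is a marriage theorem with capacities. It is proved by the greedy argument from Edmonds' theory of polymatroids. A related principle underlies the equivalence of sparse and Carleson families; see [9].

**Lemma 4.1.** *Let $\mu$ be a finite measure. Let $\psi_j\ge0$ be measurable functions and $b_j\ge0$ numbers, indexed by a countable set. Suppose that*
$$\sum_{j\in\mathcal F}b_j\le\int\min\Big\{1,\sum_{j\in\mathcal F}\psi_j\Big\}d\mu\quad\text{for every finite }\mathcal F.$$
*Then there are measurable $\theta_j$ with $0\le\theta_j\le\psi_j$, $\sum_j\theta_j\le1$ and $\int\theta_j\,d\mu\ge b_j$.*

*Proof.* First suppose there are $m<\infty$ indices. Call $(\theta_j)$ admissible if $0\le\theta_j\le\psi_j$ and $\sum\theta_j\le1$. The admissible tuples form a convex, weakly compact subset of $L^2(\mu)^m$. So
$$\mathcal K=\Big\{y\in\mathbb R^m:\ \text{for some admissible }(\theta_j),\ y_j\le\int\theta_j\,d\mu\text{ for all }j\Big\}$$
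is closed and convex. If $b\notin\mathcal K$, there is $t\in\mathbb R^m$ with $t\cdot b>\sup_{y\in\mathcal K}t\cdot y$. All $t_j$ are nonnegative, since otherwise the supremum is infinite.

Reorder so that $t_1\ge\dots\ge t_m\ge t_{m+1}:=0$. Put $\Theta_0=0$, $\Theta_i=\min\{1,\psi_1+\dots+\psi_i\}$ and $\theta_i=\Theta_i-\Theta_{i-1}$. This tuple is admissible, and summation by parts gives
$$t\cdot b=\sum_i(t_i-t_{i+1})\sum_{j\le i}b_j\le\sum_i(t_i-t_{i+1})\int\Theta_i\,d\mu=\sum_jt_j\int\theta_j\,d\mu.$$
This is a contradiction.

In the countable case, solve the problem for the first $m$ indices and take weak limits in $L^2(\mu)$ along a diagonal subsequence. The constraints pass to the limit $\mu$-a.e. Set all $\theta_j$ equal to zero on the exceptional set. ∎

*Proof of Theorem A.* Apply Lemma 3.1 to $f$, and then Lemma 2.1 in each of the three lattices. Let $\mathcal S$ be the union of the three resulting families. With the collections $\mathcal C_Q$ now fixed, put
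$$b_Q(h)=\sum_{I\in\mathcal C_Q}c_I(h)^2\qquad(h\in L^2).$$
Then $b_Q^{1/2}$ is a seminorm, and
$$Tf\le C\sum_{Q\in\mathcal S}\big(b_Q(f)/|Q|\big)^{1/2}1_Q.\tag{4.1}$$

Let $\mathcal F\subset\mathcal S$ be finite, and put $\Psi=\sum_{Q\in\mathcal F}\psi_Q$. Split $f=f_1+f_2$ with $f_1=f1_{\{\Psi\ge1\}}$. Each $I$ lies in at most two of the $\mathcal C_Q$, so Lemma 3.1(a) gives
$$\sum_{Q\in\mathcal F}b_Q(f_1)\le CB\int_{\{\Psi\ge1\}}|f|^2.$$
For every $Q\in\mathcal F$, the function $f_2$ vanishes on $\{\psi_Q=1\}$. So Lemma 3.1(b) gives
$$\sum_{Q\in\mathcal F}b_Q(f_2)\le CB\int_{\{\Psi<1\}}|f|^2\Psi.$$
Therefore $\sum_{Q\in\mathcal F}b_Q(f)\le CB\int|f|^2\min\{1,\Psi\}$.

Lemma 4.1, with $d\mu=CB|f|^2dx$, yields functions satisfying (1.3) and $b_Q(f)\le CB\int|f|^2\theta_Q$. Substituting in (4.1) proves (1.4). ∎

From now on write
$$a_Q=\Big(\frac1{|Q|}\int|f|^2\theta_Q\Big)^{1/2},\qquad L=4\kappa n,$$
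and let $Q_j$, $j\ge0$, be the interval concentric with $Q$ of length $2^jL|Q|$. Then
$$\psi_Q\le1_{Q_0}+\sum_{j\ge1}4^{-nj}1_{Q_j}.\tag{4.2}$$

**Remark 4.2 (recovering (1.1)).** Take $n=2$. By (4.2), $a_Q\le C\max_j2^{-j}\langle f\rangle_{2,Q_j}$. Hence $a_Q\le C\frac{|Q|}{|P(Q)|}\langle f\rangle_{2,P(Q)}$ for some $P(Q)\in\mathcal T$ containing $Q$. Put $\gamma_P=|P|^{-1}\sum_{P(Q)=P}|Q|$. Then
$$Tf\le C\sqrt B\sum_{P\in\mathcal T}\gamma_P\langle f\rangle_{2,P}1_P,\qquad\sum_{P\subseteq P_0}\gamma_P|P|\le18|P_0|\quad(P_0\in\mathcal T).$$
Now use the usual stopping argument (cf. [4]). In each lattice, stop at the maximal $P\subset P_0$ for which $\langle f\rangle_{2,P}>2\langle f\rangle_{2,P_0}$ or $\sum_{P\subseteq P'\subseteq P_0}\gamma_{P'}>72$. These cover at most half of $P_0$. The subintervals of $P_0$ not contained in them contribute at most $144\langle f\rangle_{2,P_0}1_{P_0}$. Iterating as in Lemma 2.1 gives (1.1).

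## 5. Proof of Theorem B

The first lemma is standard.

**Lemma 5.1.** *Let $\mathcal S$ be as in Theorem A, let $1<p<\infty$, and let $a_Q\ge0$ be arbitrary. Then*
$$\Big\|\sum_{Q\in\mathcal S}a_Q1_Q\Big\|_{L^p(u)}\le Cp\,[u]_{A_\infty}^{1/p'}\Big(\sum_{Q\in\mathcal S}a_Q^p\,u(Q)\Big)^{1/p}.$$

*Proof.* We may assume that $\mathcal S$ is finite, $\frac16$-sparse and contained in one lattice $\mathcal D$. For $P\in\mathcal D$,
$$\sum_{Q\in\mathcal S,\,Q\subseteq P}u(Q)\le6\sum_{Q\in\mathcal S,\,Q\subseteq P}\langle u\rangle_Q|G_Q|\le6\int_PM(u1_P)\le6[u]_{A_\infty}u(P).$$
Let $g\ge0$ have norm one in $L^{p'}(u)$, and put $g_Q=u(Q)^{-1}\int_Qgu$. Apply the last estimate to the maximal $Q\in\mathcal S$ with $g_Q>t$, and integrate against $p't^{p'-1}dt$. By (F2),
$$\sum_Qg_Q^{p'}u(Q)\le6[u]_{A_\infty}\|M_u^{\mathcal D}g\|_{L^{p'}(u)}^{p'}\le6[u]_{A_\infty}p^{p'}.$$
Since $\int(\sum a_Q1_Q)gu=\sum a_Qg_Qu(Q)$, Hölder's inequality and duality finish the proof. ∎

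Put $q=p/2$, so that $q'=p/(p-2)$. By Theorem A and Lemma 5.1, it remains to estimate $\sum a_Q^pu(Q)$. We are free to choose $n$.

*Proof of (1.5).* Take $n=\lceil q'\rceil$. Let $\sigma=v^{1-q'}$ and $A=[u,v]_{A_q}$. Hölder's inequality for the measure $\theta_Q\,dx$ gives
$$a_Q^pu(Q)\le\frac{u(Q)}{|Q|^q}\Big(\int\sigma\psi_Q\Big)^{q-1}\int|f|^pv\,\theta_Q.$$
Since $Q\subset Q_j$, we have $u(Q)\sigma(Q_j)^{q-1}\le A|Q_j|^q$. By (4.2),
$$\int\sigma\psi_Q\le\Big(\frac A{u(Q)}\Big)^{1/(q-1)}(L|Q|)^{q'}\sum_{j\ge0}2^{-j(2n-q')},$$
and the last sum is at most $2$. Hence
$$a_Q^pu(Q)\le(2L)^qA\int|f|^pv\,\theta_Q.$$
Now sum over $Q$ and use $\sum\theta_Q\le1$:
$$\Big(\sum_Qa_Q^pu(Q)\Big)^{1/p}\le\sqrt{2L}\,A^{1/p}\|f\|_{L^p(v)}.$$
As $L\le Cq'$, this proves (1.5). Then (1.7) follows from (F1). ∎

*Proof of (1.6).* Take $n=\lceil\log_2(2q')\rceil\ge2$. Let $A=[u,v]_{A_1}$ and $F=|f|^2v^{1/q}$. Almost everywhere on $Q_j$ we have $\langle u\rangle_Q\le2^jLAv$. Therefore, by (4.2),
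$$a_Q^2\langle u\rangle_Q^{1/q}\le A^{1/q}(X_Q+Y_Q),$$
where
$$X_Q=\frac{L^{1/q}}{|Q|}\int_{Q_0}F\theta_Q,\qquad Y_Q=\sum_{j\ge1}4^{-nj}(2^jL)^2\langle F\rangle_{Q_j}\le8L^24^{-n}\inf_QMF.$$
By Hölder's inequality, $X_Q^q|Q|\le L^q\int F^q\theta_Q$. So $(\sum X_Q^q|Q|)^{1/q}\le L\|F\|_q$. By sparseness, (F2) and the choice of $n$,
$$\Big(\sum_QY_Q^q|Q|\Big)^{1/q}\le CL^24^{-n}q'\|F\|_q\le C\|F\|_q.$$
Thus $(\sum a_Q^pu(Q))^{1/q}\le CnA^{1/q}\|f\|_{L^p(v)}^2$. Taking square roots proves (1.6). ∎

**Remark 5.2.** The tails in Theorem A are necessary. Suppose that each $\theta_Q$ could be supported in a fixed dilate of $Q$. Then $\sum a_Q^2w(Q)\lesssim[w]_{A_1}\int|f|^2w$. Lemma 5.1 with $p=2$ would then prove the false $A_1$ conjecture.

## 6. Proof of Theorem C

In this section constants may depend on $s,A,B$. By (F3) there is $r>s$, depending only on $s$ and $A$, with $[w^r]_{A_1}\le C$.

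Let $2<p\le3$. The linear map $f\mapsto(P_\omega f)_\omega$ has norm at most $C$ from $L^p$ to $L^p(\ell^2)$, by interpolation between $p=2$ and $p=3$. With the weight $w^r$, its norm is at most $C(\log\frac{2p}{p-2})^{1/2}$ by (1.6). Stein–Weiss interpolation between the weights $1$ and $w^r$ gives
$$\|T\|_{L^p(w)\to L^p(w)}\le C\Big(\log\frac{2p}{p-2}\Big)^{1/(2r)}.\tag{6.1}$$

We now extrapolate in the manner of Yano. Let $\ell(t)=\log\log(e^e+t)$. For $j\ge0$ put
$$f_j=f1_{\{2^j\le\ell(|f|)<2^{j+1}\}},\qquad\varepsilon_j=\exp(-2^{j+1}),\qquad t_j=2^{-j-2}.$$
Then $|f_j|^{\varepsilon_j}\le e$, and $j\varepsilon_j$ is bounded. By (6.1) with $p=2+\varepsilon_j$,
$$\int(Tf_j-t_j)_+^2\,w\le t_j^{-\varepsilon_j}\int(Tf_j)^{2+\varepsilon_j}w\le C2^{j/r}\int|f_j|^2w.$$
Since $f=\sum f_j$ in $L^2$, we have $Tf\le\sum Tf_j$ a.e. Also $\sum t_j=\frac12$. Hence, on $\{Tf>1\}$,
$$Tf\le2\big(Tf-\tfrac12\big)\le2\sum_j(Tf_j-t_j)_+.$$
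By Minkowski's inequality, and then Cauchy–Schwarz with $r>s$,
$$\|1_{\{Tf>1\}}Tf\|_{L^2(w)}\le C\sum_j2^{j/(2r)}\|f_j\|_{L^2(w)}\le C\Big(\sum_j2^{j/s}\|f_j\|_{L^2(w)}^2\Big)^{1/2}.$$
This proves (1.8). ∎

## 7. Lower bounds

We use the product construction of Shakhmurov and Shahmurov [15]; see also Król [12]. The grouping of frequencies, the first-exit sets and the weights $(M1_E)^t$ all appear in [15], as does the exponential depth of the construction. For the $L^p$ estimates we use a version in which $|f|$ is constant on its support and each generation is controlled separately. We give a full proof.

**Proposition 7.1.** *There is an absolute $C_1\ge1$ with the following property. For every integer $R\ge1$ there are an integer $3\le N\le e^{C_1R}$, disjoint sets $K_N,E_1,\dots,E_N\subset[0,1)$, a function $f$, and a finite disjoint family $\Omega$ such that, with $E=\bigcup E_i$:*

* **(a)** *$|f|^2=2^N1_{K_N}$ a.e., $|K_N|=2^{-N}$, and $|E_i|=2^{-i}/(2R)$;*
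* **(b)** *$M1_E\le9/R$ on $K_N$, and $M(|f|^2)\le9\cdot2^i$ on $E_i$;*
* **(c)** *$\int_{E_i}(T_\Omega f)^2\ge1/(20N)$ for $1\le i\le N$.*

*Proof.* **One factor.** On $\mathbb T=\mathbb R/\mathbb Z$ let $K=[\frac14,\frac34)$ and $V=(-\frac1{8R},\frac1{8R})$. Let $\Lambda$ be the norm of the functional $P\mapsto P(0)$ on trigonometric polynomials of degree at most $R$, equipped with the $L^1(K)$ norm.

We first show that $\Lambda\le e^{CR}$. Put $\nu=2R$. For $0\le y<\frac1{2(\nu+1)}$ take the nodes $x_j=\frac14+y+\frac j{2(\nu+1)}$, $0\le j\le\nu$. They satisfy $|e(x_i)-e(x_j)|\ge2|i-j|/(\nu+1)$. Lagrange interpolation of $e(Rx)P(x)$, a polynomial in $e(x)$, gives
$$|P(0)|\le\sum_{j=0}^\nu\frac{(\nu+1)^\nu}{j!\,(\nu-j)!}|P(x_j)|\le2^\nu e^{\nu+1}\sum_{j=0}^\nu|P(x_j)|.$$
Averaging in $y$ proves the bound.

By Hahn–Banach there is $g_0$, supported in $K$, with $\|g_0\|_\infty=\Lambda$ and $\int g_0P=P(0)$ for all such $P$. The norm $\Lambda$ is attained at some polynomial, which is nonzero a.e. This forces $|g_0|=\Lambda$ a.e. on $K$. With $\gamma=\sqrt2/\Lambda$ and $g=\gamma g_0$, we obtain
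$$|g|^2=2\cdot1_K,\qquad\hat g(k)=\gamma\quad(|k|\le R).$$
Let $D_R(x)=\sum_{|k|\le R}e(kx)$ and $\delta=\|\gamma D_R\|_2^2=\gamma^2(2R+1)$. Since $|D_R|\le\sqrt2$ on $K$, we have $\delta=\langle g,\gamma D_R\rangle\le\gamma$. Hence $\gamma\le1/(2R+1)$ and $e^{-CR}\le\delta\le\frac13$. Put $N=\lceil1/\delta\rceil$. Since $D_R\ge(2R+1)/\sqrt2$ on $V$, we also have
$$\int_V|\gamma D_R|^2\ge\delta/4.\tag{7.1}$$

**The sets.** Let $\lambda$ be a positive multiple of $4$, to be chosen below. Put $K_0=[0,1)$ and
$$K_i=\{x\in K_{i-1}:\lambda^ix\in K\bmod1\},\qquad E_i=\{x\in K_{i-1}:\lambda^ix\in V\bmod1\}.$$
Put $f_i(x)=1_{[0,1)}(x)\prod_{m=1}^ig(\lambda^mx)$ and $f=f_N$.

Call the intervals $\lambda^{-i}[l,l+1)$, $l\in\mathbb Z$, the $i$-cells. The set $K_{i-1}$ is a union of $i$-cells. Consequently $|K_i|=2^{-i}$ and $|f_i|^2=2^i1_{K_i}$, and (a) holds. In the same way, every $i$-cell $J$ satisfies
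$$\Big|J\cap\bigcup_{m\ge i}E_m\Big|\le\frac{|J|}{2R},\qquad\int_J|f|^2\le2^{i-1}|J|.$$
We have $\operatorname{dist}(E_i,K_N)\ge\lambda^{-i}/8$. So an interval $I$ meeting both sets is covered by $i$-cells of total length at most $17|I|$. This proves the second part of (b). For the first part, apply the same covering with the least $i$ for which $I$ meets $E_i$.

**The frequencies.** Let $0<\varepsilon<1$. Choose a de la Vallée Poussin mean $h$ of $g$ with
$$\|h\|_\infty\le5,\qquad\|g-h\|_2<\varepsilon,\qquad\hat h(k)=\gamma\quad(|k|\le R).$$
Choose an integer $d>\max\{R,\deg h\}$ such that $\varphi=P_{[-d,d]}1_{[0,1)}$ satisfies $\|\varphi-1_{[0,1)}\|_2<\varepsilon$. Take $\lambda=4d$, and put $\tilde f_i(x)=\varphi(x)\prod_{m=1}^ih(\lambda^mx)$. Telescoping gives
$$\|f_i-\tilde f_i\|_{L^2(\mathbb R)}\le(N+1)5^N\varepsilon\qquad(0\le i\le N).\tag{7.2}$$

For $1\le i\le N$ and integer tuples $\mathbf k=(k_{i+1},\dots,k_N)$ with $R<|k_m|\le d$, define
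$$\omega_{i,\mathbf k}=\Big\{\xi:\Big|\xi-\sum_{m>i}k_m\lambda^m\Big|<(R+\tfrac12)\lambda^i\Big\}.$$
Let $\Omega$ consist of these intervals. Since $d\sum_{l=0}^{m-1}\lambda^l<\lambda^m/2$, every point of $\omega_{i,\mathbf k}$ is at distance less than $\lambda^m/2$ from $\sum_{l\ge m}k_l\lambda^l$, for each $i<m\le N$.

To see that the intervals are disjoint, take $(i,\mathbf k)\ne(i',\mathbf k')$ with $i'\le i$. If $k_m\ne k'_m$ for some $m>i$, apply the preceding observation to both intervals with the largest such $m$. Otherwise $i'<i$ and $|k_i'|\ge R+1$. Then the observation, applied to $\omega_{i',\mathbf k'}$ with $m=i$, shows that it misses $\omega_{i,\mathbf k}$.

Expand $\tilde f_N$ into the terms $\varphi(x)\prod_m\hat h(k_m)e(k_m\lambda^mx)$. If $i$ is the largest index with $|k_i|\le R$, the term has spectrum in $\omega_{i,(k_{i+1},\dots,k_N)}$. If there is no such index, the disjointness argument shows that its spectrum misses every interval. Hence
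$$P_{\omega_{i,\mathbf k}}\tilde f_N(x)=\tilde f_{i-1}(x)\,\gamma D_R(\lambda^ix)\prod_{m>i}\hat h(k_m)e(k_m\lambda^mx).$$
Summing squares over $\mathbf k$ gives
$$T\tilde f_N(x)\ge|\tilde f_{i-1}(x)\,\gamma D_R(\lambda^ix)|\;\|h-\gamma D_R\|_{L^2(\mathbb T)}^{N-i}.$$
Now use (7.2), the identity $\|g-\gamma D_R\|_2^2=1-\delta$, and the fact that $T$ is a sublinear contraction on $L^2$. With an error constant independent of $\lambda$,
$$\|Tf\|_{L^2(E_i)}\ge(1-\delta)^{(N-i)/2}\|f_{i-1}\,\gamma D_R(\lambda^i\cdot)\|_{L^2(E_i)}-O_R(\varepsilon).$$
The square of the main term is $(1-\delta)^{N-i}\int_V|\gamma D_R|^2$. By (7.1) and $(1-\delta)^{1/\delta}\ge\frac14$, it is at least $\delta/16\ge1/(16N)$. Taking $\varepsilon$ small proves (c). ∎

### Proof of Theorem D

**Part 1.** Let $w=|x|^{\varepsilon-1}$ and $f=1_{[0,1]}$. Then $[w]_{A_1}\le C/\varepsilon$ and $\|f\|_{L^p(w)}^p=1/\varepsilon$. As $m\to\infty$, $P_{(0,m)}f$ converges in $L^2$ to $\frac12(f+i\mathcal Hf)$, where $\mathcal H$ is the Hilbert transform. On $(-1,0)$ this limit has modulus at least $\frac1{2\pi}\log\frac1{|x|}$. By Fatou's lemma,
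$$\mathcal N_p(w)\ge\frac{\Gamma(p+1)^{1/p}}{2\pi\varepsilon}\ge\frac{cp}\varepsilon.$$

For the other parts we use Proposition 7.1 and put $w_1=(M1_E)^t$. By (F4) and (b),
$$[w_1]_{A_1}\le\frac C{1-t},\qquad w_1=1\text{ a.e. on }E,\qquad w_1\le9R^{-t}\text{ on }K_N.$$
Write $q=p/2$. Note that $R^{t/p}\ge cR^{t/2}$ whenever $p-2\le1/R$.

**Part 2.** Take $R=\lfloor1/(p-2)\rfloor$, so that $N^{q-1}\le C$. Put
$$w_2=\big(M(|f|^2)\big)^{1-1/N},\qquad w=w_1w_2^{1-q}.$$
Directly from the definitions, $[w]_{A_q}\le[w_1]_{A_1}[w_2]_{A_1}^{q-1}$. By (F4), $[w_2]_{A_1}\le CN$. Hence $[w]_{A_q}\le C/(1-t)$.

Almost everywhere on $K_N$ we have $w_2\ge2^{N-1}$, so $\int|f|^pw\le CR^{-t}$. On $E_i$ we have $w_2\le9\cdot2^i$. By Hölder's inequality, (a) and (c),
$$\int_{E_i}(Tf)^pw\ge(9\cdot2^i|E_i|)^{1-q}(20N)^{-q}\ge cN^{-q}.$$
Summing over $i$ gives $\int(Tf)^pw\ge cN^{1-q}\ge c$. Thus $\mathcal N_p(w)\ge cR^{t/p}\ge c(p-2)^{-t/2}$.

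**Part 3.** Take $R=\lfloor C_1^{-1}\log\frac1{p-2}\rfloor$. If $R=0$, then $p-2$ is bounded below and $w=1$ suffices. Otherwise $N(p-2)\le1$ and $p-2\le1/R$. Therefore
$$\int|f|^pw_1\le9R^{-t}2^{N(q-1)}\le CR^{-t},\qquad\int(Tf)^pw_1\ge\Big(\int_E(Tf)^2\Big)^q\ge c.$$
So $\mathcal N_p(w_1)\ge cR^{t/2}\ge c(\log\frac{2p}{p-2})^{t/2}$.

**Part 4.** It suffices to rule out exponents $0\le\vartheta<1/s$. Fix $t\in(\vartheta,1/s)$. By (F4), $[w_1^s]_{A_1}\le C/(1-st)$, uniformly in $R$. By (a) and (c),
$$\int_{\{Tf>1\}}(Tf)^2w_1\ge\int_E(Tf)^2-|E|\ge\frac1{20}-\frac1{2R}.$$
On the other hand, $|f|\le2^{N/2}$ and $N\le e^{C_1R}$. Hence
$$\int|f|^2\big(\log\log(e^e+|f|)\big)^\vartheta w_1\le CR^{\vartheta-t},$$
which tends to zero as $R\to\infty$. ∎

## References

1. F. Bernicot, D. Frey, S. Petermichl, *Sharp weighted norm estimates beyond Calderón–Zygmund theory*, Anal. PDE 9 (2016).
2. S.-Y. A. Chang, J. M. Wilson, T. Wolff, *Some weighted norm inequalities concerning the Schrödinger operators*, Comment. Math. Helv. 60 (1985).
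3. R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980).
4. J. M. Conde-Alonso, G. Rey, *A pointwise estimate for positive dyadic shifts and some applications*, Math. Ann. 365 (2016).
5. F. Di Plinio, M. Flórez-Amatriain, I. Parissis, L. Roncal, *Pointwise localization and sharp weighted bounds for Rubio de Francia square functions*, Publ. Mat. 69 (2025), 445–471.
6. M. Flórez-Amatriain, *Fefferman–Stein type inequalities for Rubio de Francia square functions*, arXiv:2612.01810.
7. R. Garg, L. Roncal, S. Shrivastava, *Quantitative weighted estimates for Rubio de Francia's Littlewood–Paley square function*, arXiv:1809.02937.
8. F. Gonçalves, E. Lorist, *Sharp mixed $A_p$–$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces*, arXiv:2609.20531.
9. T. Hänninen, *Equivalence of sparse and Carleson coefficients for general sets*, Ark. Mat. 56 (2018).
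10. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
11. T. Hytönen, C. Pérez, *Sharp weighted bounds involving $A_\infty$*, Anal. PDE 6 (2013).
12. S. Król, *A counterexample to the weighted endpoint estimate for the Rubio de Francia square function*, arXiv:2612.02871.
13. A. Lerner, *A pointwise estimate for the local sharp maximal function with applications to singular integrals*, Bull. London Math. Soc. 42 (2010).
14. J. L. Rubio de Francia, *A Littlewood–Paley inequality for arbitrary intervals*, Rev. Mat. Iberoamericana 1 (1985).
15. V. Shakhmurov, R. Shahmurov, *A counterexample to Rubio de Francia's weighted Littlewood–Paley conjecture*, arXiv:2611.36754.
16. M. Wilson, *Weighted Littlewood–Paley Theory and Exponential-Square Integrability*, Lecture Notes in Math. 1924, Springer, 2008.
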